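\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problems}{Problems}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\SSS}{\mathcal S}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Asymptotically nonexpansive maps]{Fixed point theorems for commuting families of asymptotically nonexpansive maps.
Applications to reflexive spaces, spaces of continuous functions and unconditional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
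We prove that every commuting family of asymptotically nonexpansive self-maps of a weakly compact convex set has a common fixed point, in two classes of Banach spaces. The first class is invariant under renorming. It contains the asymptotically uniformly smooth spaces and is stable under $c_0$-sums, $\ell_p$-sums and the passage from $X$ to $C(K,X)$ with $K$ scattered. It thus contains reflexive spaces of arbitrarily large countable Szlenk index, and we determine the compact spaces $K$ for which $C(K)$ has the property. The proof rests on a concentration theorem for Lipschitz maps on the simplex of $\ell_1$. The second class consists of the spaces with an unconditional basis of constant less than $(\sqrt{33}-3)/2$; this extends the theorems of B.~Maurey and P.-K.~Lin to asymptotically nonexpansive maps. The case of an arbitrary reflexive space is left open.
\end{abstract}

AMS subject classification (2020). Primary: 47H10, 47H09. Secondary: 46B03, 46B20.

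Key words: fixed point, asymptotically nonexpansive map, nonexpansive retract, asymptotic smoothness, concentration, scattered compact space, unconditional basis.

\section{Introduction}

The fixed point theorem for nonexpansive maps in uniformly convex spaces has been extended in two directions. In the first, the space is allowed to be more general. \emph{A nonexpansive self-map of a weakly compact convex set has a fixed point} in $c_0$ (B.~Maurey \cite{maurey}, 1981), in spaces with an unconditional basis of constant less than $(\sqrt{33}-3)/2$ (P.-K.~Lin \cite{lin}, 1985), in all reflexive spaces (OpenAI \cite{openai}, 2026) and in all renormings of $c_0$ (C.S.~Barroso \cite{barroso}, 2026). It need not have one in $L_1$ (D.~Alspach \cite{alspach}, 1981). In the second direction, the map is allowed to be more general. K.~Goebel and W.A.~Kirk (\cite{goebel-kirk}, 1972) showed that in a uniformly convex space it is enough that the map be \emph{asymptotically nonexpansive}, that is, that the Lipschitz constants of its iterates tend to $1$.

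Whether the theorems of the first kind hold for the maps of the second kind is an old question. The difficulty is that the proofs cited above start from approximate fixed points, and the contraction principle does not supply these for an asymptotically nonexpansive map. Positive answers were obtained under uniform geometric conditions: near uniform convexity (H.K.~Xu \cite{xu}, 1991), the uniform Opial condition (\cite{lin-tan-xu}, 1995) and uniform normal structure (\cite{kim-xu}, 2000). A.~Wi\'snicki (\cite{wisnicki}, 2013) proved that the two classes of maps have the same super fixed point property. Together with \cite{openai}, this settles the superreflexive spaces. To our knowledge, neither the theorem of Lin nor the theorem of Barroso has been extended.

In this paper we extend both. We define the class of \emph{iteratively smooth} spaces by a transfinite iteration of asymptotic uniform smoothness, and we prove that \emph{in such a space, whatever the equivalent norm, every commuting family of asymptotically nonexpansive self-maps of a weakly compact convex set has a common fixed point} (Theorem \ref{thm:main}). This applies to the $\ell_p$-sums of superreflexive spaces and to their iterates (Corollary \ref{cor:reflexive}). It also shows that \emph{$C(K)$ has this property if and only if $K$ is scattered} (Corollary \ref{cor:CK}). We then prove that \emph{the same conclusion holds in every space with an unconditional basis of constant less than $(\sqrt{33}-3)/2$} (Theorem \ref{thm:lin}). No asymptotic regularity is assumed. We do not settle the question for all reflexive spaces; we reduce it to a statement about Lipschitz maps on a simplex.

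There are four further sections. Section 2 defines the iteratively smooth spaces and reduces commuting families to single maps. In Section 3 we state the concentration property, Theorem \ref{thm:conc}, and derive Theorem \ref{thm:main} from it. Section 4 proves this property. Section 5 gives the applications: the stability of the class (Subsection 5.1), reflexive spaces (Subsection 5.2), spaces of continuous functions (Subsection 5.3) and unconditional bases (Subsection 5.4).

\section{Basic definitions, elementary properties and a retraction result}

\subsection{Smooth seminorms}
Banach spaces are real, seminorms are continuous and $\N=\{1,2,\dots\}$. Let $X$ be separable and let $P$ be a countable, possibly empty, set of seminorms on $X$. A sequence $(u_n)$ is \emph{$P$-null} if it is weakly null and $p(u_n)\to0$ for every $p\in P$.

\begin{definition}\label{def:smooth}
A seminorm $q$ is \emph{smooth over $P$} if for every $\varepsilon>0$ there is $\delta>0$ such that
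\[
\limsup_n q(x+\delta u_n)\le 1+\varepsilon\delta
\]
whenever $q(x)\le1$ and $(u_n)$ is a $P$-null sequence in the unit ball of $X$.
\end{definition}

Set $\SSS_0:=\{0\}$. Let $\SSS_{\alpha+1}$ be the set of seminorms which are smooth over some countable subset of $\SSS_\alpha$, and take unions at limit ordinals. These sets increase, since $p$ is smooth over $\{p\}$. Set $\SSS(X):=\bigcup_{\alpha<\omega_1}\SSS_\alpha$. A seminorm which is smooth over a countable subset of $\SSS(X)$ belongs to $\SSS(X)$.

\begin{definition}
A Banach space is \emph{iteratively smooth} if the norm of each of its separable closed subspaces $Y$ belongs to $\SSS(Y)$.
\end{definition}

\begin{lemma}\label{lem:elementary}
\begin{enumerate}[(i)]
\item Let $q,P,\varepsilon,\delta,(u_n)$ be as in Definition \ref{def:smooth}. If $R>0$, $q(x)\le R$ and $0\le s\le R\delta$, then $\limsup_n q(x+su_n)\le R+\varepsilon s$.
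\item If $p_1,\dots,p_n\in\SSS(X)$ and $q\le c(p_1+\dots+p_n)$, then $q\in\SSS(X)$.
\item If $Y$ is separable, $S:Y\to X$ is bounded and linear, and $q\in\SSS(X)$, then $q\circ S\in\SSS(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$. Divide by $R$ and use the convexity of $q$.

$(ii)$. The seminorm $q$ is smooth over $\{p_1,\dots,p_n\}$.

$(iii)$. By $(i)$, if $q$ is smooth over $P$ then $q\circ S$ is smooth over $\{p\circ S:p\in P\}$. Conclude by induction on $\alpha$.
\end{proof}

In particular, a space isomorphic to a subspace of an iteratively smooth space is iteratively smooth.

\subsection{Asymptotic radii and retractions}
From now on, $C$ is a nonempty weakly compact convex subset of a Banach space. A map $T:C\to C$ is \emph{asymptotically nonexpansive} if each $T^n$ is $\kappa_n$-Lipschitz, where $\kappa_n\to1$. We always take $(\kappa_n)$ nonincreasing. We give $C^C$ the topology of pointwise weak convergence, in which it is compact.

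Fix such a map $T$. To a sequence $z=(z_n)$ in $C$ we attach the function
\[
r_z(y):=\limsup_{j}\ \limsup_n\|T^jz_n-y\|\qquad(y\in C).
\]
For $L\ge1$, let $\HH(L)$ be the set of $L$-Lipschitz maps $H:C\to C$ such that $r_z\circ H\le Lr_z$ for every $z$.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item $T^m\in\HH(\kappa_m)$ and $\HH(L)\circ\HH(L')\subseteq\HH(LL')$.
\item $\HH(L)$ is convex and compact. If $H_n\in\HH(L_n)$ and $L_n\to L$, then every cluster point of $(H_n)$ belongs to $\HH(L)$.
\item The members of $\HH(L)$ fix each point of $\Fix(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$. Use $\|T^{j+m}z_n-T^my\|\le\kappa_m\|T^jz_n-y\|$.

$(ii)$. The norm and the functions $r_z$ are convex and continuous, hence weakly lower semicontinuous.

$(iii)$. If $z$ is constant, equal to a fixed point $p$, then $r_z(y)=\|p-y\|$.
\end{proof}

For $G\subseteq C$, let $N(G)$ be the compact convex set of nonexpansive self-maps of $C$ which fix each point of $G$. The set $G$ is a \emph{nonexpansive retract} if some member of $N(G)$ has range $G$. The arguments in the rest of this section are essentially those of R.E.~Bruck \cite{bruck1,bruck2}.

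\begin{lemma}\label{lem:bruck}
If for every $a\in C$ there is $h\in N(G)$ with $h(a)\in G$, then $G$ is a nonexpansive retract.
\end{lemma}

\begin{proof}
Write $h\preceq h'$ if $\|hx-hy\|\le\|h'x-h'y\|$ for all $x,y$. The sets $\{h:h\preceq h'\}$ are compact, so $N(G)$ has a minimal member $R$ for this quasi-order. Given $x$, choose $h\in N(G)$ with $y:=hRx\in G$. Since $hR\preceq R$, we have $R\preceq hR$. Thus $\|Rx-y\|=\|Rx-Ry\|\le\|hRx-hRy\|=0$.
\end{proof}

\begin{definition}
A Banach space has \emph{property $(A)$} if, for every nonempty weakly compact convex subset $C$ and every commuting family of asymptotically nonexpansive self-maps of $C$, the set of common fixed points is a nonempty nonexpansive retract of $C$.
\end{definition}

\begin{proposition}\label{prop:family}
Suppose that for every nonempty weakly compact convex $C\subseteq X$, every asymptotically nonexpansive $T:C\to C$ and every $a\in C$, there is $h\in\HH(1)$ with $h(a)\in\Fix(T)$. Then $X$ has property $(A)$.
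\end{proposition}

\begin{proof}
Lemmas \ref{lem:H} and \ref{lem:bruck} give the conclusion for a single map. Let $\mathcal F$ be a commuting family. For $E\subseteq\mathcal F$, let $G_E$ be the set of common fixed points of $E$.

Suppose that $R_E$ is a nonexpansive retraction onto $G_E$, and let $T\in\mathcal F$. Then $T$ preserves $G_E$, so $(TR_E)^n=T^nR_E$. Hence $TR_E$ is asymptotically nonexpansive, and its fixed point set is $G_{E\cup\{T\}}$. By induction, a retraction $R_E$ exists for every finite $E$.

Let $a\in C$ and $D:=\{h(a):h\in N(G_{\mathcal F})\}$. This set is weakly compact, convex and preserved by each $R_E$. By Lemma \ref{lem:bruck}, it suffices to show that it meets $G_{\mathcal F}$.

For $\mathcal F'\subseteq\mathcal F$, set $d_{\mathcal F'}(x):=\sup\{\dist(x,G_E):E\subseteq\mathcal F'\text{ finite}\}$. These functions are $1$-Lipschitz, and each supremum is reached along a sequence. Closing off in countably many steps, we get a countable $\mathcal F'$ and a nonempty separable closed convex $D'\subseteq D$ with two properties: $D'$ is preserved by $R_E$ for all finite $E\subseteq\mathcal F'$, and $d_{\mathcal F'}=d_{\mathcal F}$ on $D'$. Write $\mathcal F'$ as an increasing union of finite sets $E_n$, and set $R_n:=R_{E_n}$. Let $t_n:=1/n!$. The nonexpansive self-map $\sum_n(t_n-t_{n+1})R_n$ of $D'$ has a fixed point $x$. For $j<n$ we have $R_jR_nx=R_nx$, so $\|R_jx-R_nx\|\le\|x-R_nx\|$. Therefore
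\[
\|x-R_nx\|\le(1-t_n)\|x-R_nx\|+t_{n+1}\diam C,
\]
and $\|x-R_nx\|\to0$. The sets $G_{E_n}$ decrease, so $d_{\mathcal F'}(x)=0$. Thus $d_{\mathcal F}(x)=0$, that is, $x\in G_{\mathcal F}$.
\end{proof}

\section{Lipschitz maps on a simplex and fixed points}

For a set $A$, let $\Delta(A)$ be the set of finitely supported probability vectors on $A$, with the $\ell_1$-distance. We identify the elements of $A$ with the vertices of $\Delta(A)$.

\begin{definition}
A \emph{supply} on $A$ is a decreasing sequence $(\Sigma_n)$ of subsets of $\Delta(A)\times\Delta(A)$ such that, for every $n$:
\begin{enumerate}[(S1)]
\item for each $\beta\in\Sigma_n$ there is $n'$ such that $t\beta+(1-t)\beta'\in\Sigma_n$ for all $\beta'\in\Sigma_{n'}$ and $t\in[0,1]$;
\item for each $\varepsilon>0$ and each finite set of real Lipschitz functions on $\Delta(A)$, there is $(b,b')\in\Sigma_n$ such that $|g(b)-g(b')|<\varepsilon$ for all these functions $g$.
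\end{enumerate}
\end{definition}

A supply on $A$ is also a supply on every larger set. For any sequence $(c_l)$ in $\Delta(A)$, the sets $\{(b,b):b\in\conv\{c_l:l\ge n\}\}$ form a supply.

\begin{theorem}\label{thm:conc}
Let $C$ be a weakly compact convex subset of an iteratively smooth space. Let $A$ be countable, $(\Sigma_n)$ a supply on $A$ and $F:\Delta(A)\to C$ a Lipschitz map. Then there are pairs $(b_n,b'_n)\in\Sigma_n$ such that $F(b_n)$ and $F(b'_n)$ converge in norm to the same point.
\end{theorem}

The proof occupies Section 4. The link with fixed points is the following lemma, valid in every Banach space. It replaces the usual construction of approximate fixed points.

\begin{lemma}\label{lem:chain}
Let $T:C\to C$ be asymptotically nonexpansive, and set $L_n:=\exp(2^{-n})$. There are a countable set $A$, a supply $(\Sigma_n)$ on $A$ and Lipschitz maps $F_a:\Delta(A)\to C$, for $a\in C$, such that for all $(b,b')\in\Sigma_n$:
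\begin{enumerate}[(i)]
\item $F_a(b')=TF_a(b)$ for every $a\in C$;
\item the map $a\mapsto F_a(b)$ belongs to $\HH(L_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose successive intervals of integers $J_j=\{M_j,\dots,M_j+j\}$, starting from $J_0=\{0\}$, whose gaps $g_j:=\min J_j-\max J_{j-1}$ satisfy $\kappa_{g_j}\le\exp(2^{-j-1})$. Then $\prod_{j\ge n}\kappa_{g_j}\le L_n<2$. Set $A:=\bigcup_{j\ge1}J_j$ and $D:=\diam C$.

Let $\nu\in\Delta(\N)$ and $m=(m_j)\in\prod_{j\ge1}J_j$. List the support of $\nu$ as $j_1<\dots<j_r$, and set
\[
w_i:=\nu_{j_i},\qquad p_i:=m_{j_i},\qquad s_i:=w_i+\dots+w_r,\qquad \theta_i:=(s_{i+1}/s_i)^2,
\]
with $p_0:=0$ and $s_{r+1}:=0$. Thus $\theta_1\cdots\theta_{i-1}=s_i^2$ and $\theta_r=0$. Define
\[
U_i(x):=T^{p_i-p_{i-1}}\bigl((1-\theta_i)a+\theta_ix\bigr),\qquad z_a(\nu,m):=U_1\circ\dots\circ U_r(a).
\]

\begin{claim}\label{claim:lip}
Changing the single coordinate $m_j$ moves $z_a(\nu,m)$ by at most $8D\nu_j$. Moreover, $\|z_a(\nu,m)-z_a(\nu',m)\|\le8D\|\nu-\nu'\|_1$.
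\end{claim}

\noindent{\bf Proof of Claim \ref{claim:lip}.}
Regard the $\theta_i$ as free parameters in $[0,1]$. The Lipschitz constants of the powers of $T$ involved have product at most $2$. So replacing $\theta_i$ by $\theta'_i$ moves $U_1\circ\dots\circ U_r(a)$ by at most
\begin{equation}\label{eq:theta}
2D\,\theta_1\cdots\theta_{i-1}\,|\theta_i-\theta'_i|.
\end{equation}
If $i<r$ and $\theta_i$ is replaced by $1$, then $U_i\circ U_{i+1}$ no longer depends on $p_i$. Hence a change of $p_i$ moves $z_a(\nu,m)$ by at most $4D(s_i^2-s_{i+1}^2)\le8Dw_i$. A change of $p_r$ moves it by at most $2Ds_r^2\le2Dw_r$.

Now let the weights run at constant speed along the open segment from $\nu$ to $\nu'$, where the support is constant. A dot denotes the derivative. Since $\theta_i=(1-w_i/s_i)^2$, we have
\[
s_i^2|\dot\theta_i|\le2\bigl(s_i|\dot w_i|+w_i|\dot s_i|\bigr)\le2\bigl(|\dot w_i|+w_i\|\nu-\nu'\|_1\bigr).
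\]
By \eqref{eq:theta}, the point $z_a$ moves with speed at most $8D\|\nu-\nu'\|_1$. It remains to check continuity at an end point of the segment. Let $i_0$ be the last index whose weight does not vanish there. Then $\theta_{i_0}\to0$, so the later indices have no effect in the limit. If $i<i_0$ and $w_i\to0$, then $\theta_i\to1$, which amounts to deleting the index $i$. \hfill$\Box$

\smallskip
For $b\in\Delta(A)$, set $\nu_j:=b(J_j)$. Let $\pi_j$ be the restriction of $b$ to $J_j$, normalized; if $\nu_j=0$, let it be any probability on $J_j$. Define $F_a(b):=\mathbb E\,z_a(\nu,m)$, where the $m_j$ are independent with laws $\pi_j$. Let $\nu',\pi'_j$ correspond to another vector $b'$. Then $\|\nu-\nu'\|_1\le\|b-b'\|_1$ and $\sum_j\nu'_j\|\pi_j-\pi'_j\|_1\le2\|b-b'\|_1$. We change first $\nu$, then the laws $\pi_j$ one at a time. Claim \ref{claim:lip} gives
\[
\|F_a(b)-F_a(b')\|\le8D\|\nu-\nu'\|_1+4D\sum_j\nu'_j\|\pi_j-\pi'_j\|_1\le16D\|b-b'\|_1 .
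\]

Let $\Sigma_n$ consist of the pairs $(b,b')$ obtained as follows. Take $\nu\in\Delta(\N)$ supported in $[n,\infty)$ and points $m_j\in J_j\setminus\{\max J_j\}$. Let $b$ give mass $\nu_j$ to $m_j$, and let $b'$ give mass $\nu_j$ to $m_j+1$. In passing from $b$ to $b'$, the only exponent which changes is $p_1-p_0$. This gives $(i)$. Item $(ii)$ follows from Lemma \ref{lem:H}, applied from $U_r$ outwards. Condition (S1) holds with any $n'$ beyond the support of $\nu$.

For (S2), take $k\ge n$ and $\nu$ uniform on $\{k+1,\dots,2k\}$. Choose the $m_j$ independently and uniformly in $J_j\setminus\{\max J_j\}$. Let $g$ be $1$-Lipschitz. A change of one $m_j$ changes $g(b)$ and $g(b')$ by at most $2/k$, so both have variance at most $4/k$. The laws of $m_j$ and $m_j+1$ can be coupled so as to agree with probability $1-1/j$. Hence $|\mathbb Eg(b)-\mathbb Eg(b')|\le2/k$. For large $k$, Chebyshev's inequality yields a pair which suits finitely many given functions.
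\end{proof}

Our main result is now immediate.

\begin{theorem}\label{thm:main}
Every iteratively smooth Banach space has property $(A)$.
\end{theorem}

\begin{proof}
Let $T:C\to C$ be asymptotically nonexpansive and $a\in C$. Apply Theorem \ref{thm:conc} to the map $F_a$ of Lemma \ref{lem:chain}. We get $(b_n,b'_n)\in\Sigma_n$ and $y\in C$ such that $F_a(b_n)\to y$ and $TF_a(b_n)=F_a(b'_n)\to y$. Since $T$ is continuous, $Ty=y$. A cluster point $h$ of the maps $x\mapsto F_x(b_n)$ belongs to $\HH(1)$ and satisfies $h(a)=y$. Proposition \ref{prop:family} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:conc}}

The range of $F$ is separable, so we may suppose that the ambient space $X$ is separable. We fix $C$, and a sequence $(x_j^*)$ of functionals which separates the points of $X$. This sequence determines the weak topology of $C$. For $F:\Delta(A)\to C$, $\gamma\in\Delta(A)$ and $t\in[0,1]$, set
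\[
F_{\gamma,t}(b):=F\bigl((1-t)\gamma+tb\bigr).
\]

Call a countable set $P$ of seminorms \emph{attainable} if the following holds. For every countable $A$, every supply $(\Sigma_n)$ on $A$ and every Lipschitz $F:\Delta(A)\to C$, there are $(b_n,b'_n)\in\Sigma_n$ and points $y_{\gamma,t}\in C$ such that
\begin{equation}\label{eq:attain}
F_{\gamma,t}(b_n)-y_{\gamma,t}\quad\text{and}\quad F_{\gamma,t}(b'_n)-y_{\gamma,t}\quad\text{are $P$-null for all }(\gamma,t).
\end{equation}
By equicontinuity, it is enough to check this on a countable dense set of pairs $(\gamma,t)$. The empty set is attainable: apply (S2) to the functions $x_j^*\circ F_{\gamma,t}$, then extract a subsequence by weak compactness. The main step is the following lemma.

\begin{lemma}\label{lem:step}
Let $P_1\subseteq P_2\subseteq\cdots$ be attainable sets, and let $q_j$ be smooth over $P_j$ for each $j$. Then $\{q_j:j\in\N\}$ is attainable.
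\end{lemma}

Let us first see that it implies Theorem \ref{thm:conc}. We show by induction on $\alpha$ that every countable subset $\{q_j:j\in\N\}$ of $\SSS_\alpha$ is attainable. The case $\alpha=0$ has just been treated. If $\alpha>0$, each $q_j$ is smooth over a countable subset $P^j$ of some $\SSS_{\beta_j}$ with $\beta_j<\alpha$. The sets $P_j:=P^1\cup\dots\cup P^j$ are attainable by the induction hypothesis, and the lemma applies. In particular $\{\|\cdot\|\}$ is attainable, and \eqref{eq:attain} with $t=1$ is the theorem.

\subsection{Proof of Lemma \ref{lem:step}}
The seminorms $|x_j^*|$ are smooth over every set, so we may suppose that they occur among the $q_j$. Let $A$, $(\Sigma_n)$ and an $L$-Lipschitz map $F$ be given, with $L>0$.

Whenever \eqref{eq:attain} holds, we can \emph{adjoin a vertex} $a$ to $A$ by setting $F((1-t)\gamma+ta):=y_{\gamma,t}$. The substitution of $b_n$ for $a$ does not increase $\ell_1$-distances, and the norm is weakly lower semicontinuous. So the extended map is again $L$-Lipschitz.

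We adjoin vertices $a_{\xi,n}$, for $\xi<\omega_1$ and $n\in\N$, in lexicographic order. We call $\xi$ the \emph{level} and $n$ the \emph{index} of $a_{\xi,n}$. At each stage only countably many vertices are present, so the attainability of $P_n$ can be used to adjoin $a_{\xi,n}$.
\begin{itemize}
\item If $\xi=0$, we use the given supply $(\Sigma_l)$.
\item If $\xi>0$, we choose ordinals $\xi_1\le\xi_2\le\cdots<\xi$ such that every $\alpha<\xi$ is at most some $\xi_l$. We use the supply formed from the sequence $c_l:=\frac1l\sum_{l<j\le2l}a_{\xi_l,j}$.
\end{itemize}
Thus each new vertex $a=a_{\xi,n}$ comes with pairs $(b^a_l,b'^{\,a}_l)$, $l\in\N$, such that:
\begin{enumerate}[(a)]
\item $F_{\gamma,t}(b^a_l)-F_{\gamma,t}(a)$ and $F_{\gamma,t}(b'^{\,a}_l)-F_{\gamma,t}(a)$ are $P_n$-null as $l\to\infty$, for every $t$ and every $\gamma$ supported on $A$ and the vertices preceding $a$;
\item if $\xi=0$, then $(b^a_l,b'^{\,a}_l)\in\Sigma_l$;
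\item if $\xi>0$, then $b^a_l=b'^{\,a}_l$, the coefficients of this vector are at most $1/l$, and it is supported on vertices of level in $[\xi_l,\xi)$ and of index greater than $l$.
\end{enumerate}

Let $(\gamma_i,t_i)$ be a dense sequence in $\Delta(A)\times[0,1]$, where $A$ is the original set. Set $F_i:=F_{\gamma_i,t_i}$ and
\[
\Phi(\lambda):=\bigl(2^{-i}F_i(\lambda)\bigr)_i\in\ell_2(X).
\]
The values of $\Phi$ lie in the weakly compact set $\prod_i2^{-i}C$, on which weak convergence is coordinatewise. Let $\Lambda(\alpha,k)$ be the set of finitely supported probability vectors which have all coefficients at most $1/k$ and are carried by new vertices of level at least $\alpha$ and index at least $k$.

\begin{claim}\label{claim:refine}
$\Phi(\Lambda(\alpha+1,1))$ is contained in the weak closure of $\Phi(\Lambda(\alpha,k))$, for all $\alpha$ and $k$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:refine}.}
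Let $\lambda\in\Lambda(\alpha+1,1)$, and let $U$ be a weakly open set containing $\Phi(\lambda)$. In $\lambda$, replace the last vertex $a=a_{\xi,n}$ of the support by $b^a_l$. All the other vertices precede $a$, so by (a) the value of $\Phi$ stays in $U$ for large $l$. We also take $l\ge k$, with $\xi_l\ge\alpha$, and larger than all the indices in the current support. By (c), the vertices introduced are not already present, and they have level at least $\alpha$, index at least $k$ and coefficient at most $1/k$. Repeat this as long as the last vertex has level greater than $\alpha$. The last vertex decreases at each step, so the process stops. All the vertices of $\lambda$ have then been replaced, and the result belongs to $\Lambda(\alpha,k)$. \hfill$\Box$

\begin{claim}\label{claim:converge}
There are $\lambda_k\in\Lambda(0,k)$ such that $\Phi(\lambda_k)$ converges in norm.
\end{claim}

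\noindent{\bf Proof of Claim \ref{claim:converge}.}
For each $k$, the norm closures of the sets $\Phi(\Lambda(\alpha,k))$, $\alpha<\omega_1$, form a decreasing family of closed subsets of a separable metric space. Hence there is $\alpha_0<\omega_1$ such that, for every $k$, this family has a constant value $V_k$ for $\alpha\ge\alpha_0$. We have $V_k\subseteq V_1$. By Claim \ref{claim:refine} with $\alpha=\alpha_0$, the set $V_1$ lies in the weak closure of $V_k$. So all the $V_k$ have the same weak closure $W$, which is nonempty and weakly compact.

For each $\varepsilon>0$, countably many closed balls of radius $\varepsilon$ cover $W$, and these balls are weakly closed. By Baire's theorem, some $w\in W$ has relative weak neighbourhoods of arbitrarily small diameter. Each such neighbourhood meets $V_k$. As $V_k$ is norm closed, $w\in V_k$ for every $k$. The claim follows. \hfill$\Box$

\smallskip
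It remains to return from $\lambda_k$ to the original simplex.

\begin{claim}\label{claim:descent}
Let $r\in\N$ and $\varepsilon>0$. If $k$ is large enough, then for every $\lambda\in\Lambda(0,k)$ there is $(b,b')\in\Sigma_r$ such that, for all $i,j\le r$,
\[
q_j\bigl(F_i(b)-F_i(\lambda)\bigr)\le(1+8L)\varepsilon\quad\text{and}\quad q_j\bigl(F_i(b')-F_i(\lambda)\bigr)\le(1+8L)\varepsilon .
\]
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:descent}.}
For each integer $g\ge0$, choose $\delta_g>0$ which satisfies Definition \ref{def:smooth} for $q_1,\dots,q_r$ over $P_r$, with $2^{-g}\varepsilon$ in place of $\varepsilon$. Set $\tau_g:=\varepsilon\delta_g/(2L)$ and take $k\ge\max(r,1/\tau_0)$.

We transform, step by step, a pair
\[
\mu=\psi+s\beta,\qquad\mu'=\psi+s\beta'.
\]
Here $\psi$ is a nonnegative combination of new vertices of index at least $r$, with total mass $1-s$, and $(\beta,\beta')\in\Sigma_r$ when $s>0$. Each vertex of $\psi$ has a \emph{generation} $g$, and its coefficient is at most $\tau_g$. At the start $\psi=\lambda$, $s=0$, and all vertices have generation $0$.

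At each step, let $a$ be the last vertex of $\psi$, with coefficient $t$ and generation $g$. We replace $a$ by $b^a_l$ in $\mu$ and by $b'^{\,a}_l$ in $\mu'$, with $l$ large. If $a$ has level $0$, the required form is preserved by (b) and (S1). Otherwise we give generation $g+1$ to the vertices introduced. By (c), for large $l$ they are not already present, their indices are at least $r$ and their coefficients are at most $\tau_{g+1}$.

Consider the $2r$ vectors $F_i(\mu)-F_i(\lambda)$ and $F_i(\mu')-F_i(\lambda)$, $i\le r$. We arrange that $q_1,\dots,q_r$ are bounded on them, at all times, by
\[
R:=\varepsilon+4L\varepsilon\sum2^{-g}t,
\]
where the sum runs over the steps already performed. This holds at the start. Let $x$ be one of these vectors. By (a) and the Lipschitz condition, the next step changes $x$ into $x+2Lt\,u_l$, where $(u_l)$ is a $P_r$-null sequence in the unit ball. Since $2Lt\le\varepsilon\delta_g\le R\delta_g$, Lemma \ref{lem:elementary}$(i)$ gives
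\[
\limsup_l q_j(x+2Lt\,u_l)\le R+2L\varepsilon2^{-g}t\qquad(j\le r).
\]
So the bound is preserved if $l$ is large enough.

The last vertex of $\psi$ decreases at each step. After finitely many steps we thus have $\psi=0$ and $(\mu,\mu')\in\Sigma_r$. The total mass of each generation is at most $1$, so $R\le(1+8L)\varepsilon$ throughout. \hfill$\Box$

\smallskip
By Claim \ref{claim:converge}, $F_i(\lambda_k)$ converges in norm to some $y_i\in C$, for each $i$. For each $r$, apply Claim \ref{claim:descent} with $\varepsilon=1/r$ to some $\lambda_k$ with $k\ge r$. We get $(b_r,b'_r)\in\Sigma_r$ such that $q_j(F_i(b_r)-y_i)\to0$ and $q_j(F_i(b'_r)-y_i)\to0$ for all $i,j$. Since the $|x_j^*|$ are among the $q_j$, these sequences are also weakly null. This proves Lemma \ref{lem:step}. \hfill$\Box$

\section{Illustrations}

\subsection{Stability of the class}
Recall that $X$ is \emph{asymptotically uniformly smooth} if for every $\varepsilon>0$ there is $\delta>0$ with the following property. For each unit vector $x$ there is a closed subspace $Y$ of finite codimension such that $\|x+\delta u\|\le1+\varepsilon\delta$ for all $u$ in the unit ball of $Y$.

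\begin{proposition}\label{prop:stable}
The following spaces are iteratively smooth:
\begin{enumerate}[(i)]
\item the asymptotically uniformly smooth spaces and the superreflexive spaces;
\item the $c_0$-sum and the $\ell_p$-sum, $1\le p<\infty$, of any family of iteratively smooth spaces;
\item the space $C(K,X)$, where $K$ is a scattered compact Hausdorff space and $X$ is iteratively smooth.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$. The distance from a weakly null sequence to a closed subspace of finite codimension tends to $0$. Also, each point of the unit ball is a convex combination of two opposite unit vectors. So an asymptotically uniformly smooth norm is smooth over $\emptyset$. A superreflexive space has an equivalent uniformly smooth norm \cite{enflo}.

$(ii)$. A separable subspace lies in a countable sum of separable subspaces, so we consider such a sum. The seminorms $x\mapsto\|x_i\|$ form a countable subset $P$ of $\SSS$, by Lemma \ref{lem:elementary}$(iii)$. Let $\|x\|\le1$, and let $(u_n)$ be $P$-null in the unit ball. Then $\limsup\|x+\delta u_n\|$ is at most $\max(1,\delta)$ for the $c_0$-sum, and at most $(1+\delta^p)^{1/p}$ for the $\ell_p$-sum. This settles the case of $c_0$ and the case $p>1$. If $p=1$, then $\|u_n\|\to0$. Otherwise a gliding hump argument would give a subsequence equivalent to the basis of $\ell_1$, which is not weakly null.

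$(iii)$. A separable subspace embeds into $C(K',X')$, where $X'\subseteq X$ is separable and $K'$ is a metrizable continuous image of $K$. Such an image is scattered, hence countable. So we may suppose that $K$ is countable and $X$ is separable. For closed $M\subseteq K$, set $q_M(x):=\sup_{s\in M}\|x(s)\|$, with $q_\emptyset:=0$. We prove that $q_M\in\SSS$ by induction on the Cantor--Bendixson height of $M$.

Let $Z$ be the last nonempty derived set of $M$. It is finite, so $q_Z\in\SSS$ by Lemma \ref{lem:elementary}. Partition $K$ into clopen sets $K_z\ni z$, for $z\in Z$, and set $Sx:=x-\sum_{z\in Z}1_{K_z}x(z)$. Let $P$ consist of $q_Z$ and of the seminorms $q_{M\cap U}$, where $U$ is clopen and disjoint from $Z$. By the induction hypothesis, $P$ is a countable subset of $\SSS$.

Suppose that $q_M(Sx)\le1$. Since $Sx$ vanishes on $Z$, one of these sets $U$ contains $\{s:\|Sx(s)\|\ge1/2\}$. For $\|u\|\le1$ we have $\|Su\|\le2$, whence
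\[
q_M\bigl(Sx+\tfrac14Su\bigr)\le1+\tfrac14\bigl(q_{M\cap U}(u)+q_Z(u)\bigr).
\]
Thus $q_M\circ S$ is smooth over $P$. Finally $q_M\le q_M\circ S+q_Z$.
\end{proof}

\subsection{The case of reflexive spaces}
Let $\mathcal R$ be the smallest class which contains the superreflexive spaces and is closed under isomorphisms, closed subspaces and $\ell_p$-sums with $1<p<\infty$. Its members are reflexive. Theorem \ref{thm:main} and Proposition \ref{prop:stable} give:

\begin{corollary}\label{cor:reflexive}
Let $C$ be a nonempty bounded closed convex subset of a member of $\mathcal R$. Then every commuting family of asymptotically nonexpansive self-maps of $C$ has a common fixed point.
\end{corollary}

This covers all renormings of $(\sum_n\ell_1^n)_{\ell_2}$ and of $(\sum_nL_{1+1/n})_{\ell_2}$, neither of which is superreflexive. It also covers the spaces which Szlenk \cite{szlenk} built from finite sums and $\ell_2$-sums. Their Szlenk indices are unbounded in $\omega_1$.

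\subsection{The case of spaces of continuous functions}

\begin{corollary}\label{cor:CK}
For a compact Hausdorff space $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is scattered;
\item $C(K)$ has property $(A)$ for every equivalent norm;
\item for the supremum norm, every asymptotically nonexpansive self-map of a nonempty weakly compact convex subset of $C(K)$ has a fixed point.
\end{enumerate}
\end{corollary}

\begin{proof}
$(i)\Rightarrow(ii)$. Apply Proposition \ref{prop:stable} and Theorem \ref{thm:main}.

$(ii)\Rightarrow(iii)$. Obvious.

$(iii)\Rightarrow(i)$. A compact space which is not scattered maps continuously onto $[0,1]$. Then $C(K)$ contains $C[0,1]$, and hence $L_1[0,1]$, isometrically. Alspach's map \cite{alspach} contradicts $(iii)$.
\end{proof}

\subsection{The case of unconditional bases}
A basis has \emph{unconditional constant} at most $\lambda$ if all changes of signs have norm at most $\lambda$. The coordinate projections $P_I$, $I\subseteq\N$, then have norm at most $c:=(1+\lambda)/2$. The next theorem applies, for instance, to the spaces of Tsirelson and Schlumprecht with their usual norms. It does not use Section 4.

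\begin{theorem}\label{thm:lin}
A Banach space with an unconditional basis of constant $\lambda<(\sqrt{33}-3)/2$ has property $(A)$.
\end{theorem}

\begin{proof}
Let $T:C\to C$ be asymptotically nonexpansive and $a\in C$. The set $\{h(a):h\in\HH(1)\}$ is weakly compact, convex and preserved by $\HH(1)$. By Zorn's lemma, it contains a minimal nonempty set $K$ with these three properties. The sublevel sets of each $r_z$ are closed, convex and preserved by $\HH(1)$, so $r_z$ is constant on $K$. Fix $x\in K$. By Proposition \ref{prop:family}, it suffices to prove that $Tx=x$.

Call a sequence $z$ \emph{attached} if $z_n=H_n(x)$, where $H_n\in\HH(\ell_n)$ and $\ell_n\to1$. By Lemma \ref{lem:H}, its weak cluster points lie in $K$.

\begin{claim}\label{claim:rho}
The value $\rho$ of $r_z$ on $K$ is the same for all attached sequences $z$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:rho}.}
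Let $z$ and $z'$ be attached, with maps $H_n\in\HH(\ell_n)$ and $H'_n\in\HH(\ell'_n)$. Let $h_j\in\HH(\kappa_j)$ be a cluster point of $(T^jH_n)_n$, and let $h\in\HH(1)$ be a cluster point of $(h_j)$. Then $u:=h(x)\in K$. By weak lower semicontinuity, $\|u-y\|\le r_z(y)$ for all $y\in C$. In particular,
\[
\|u-T^jz'_n\|\le r_z(T^jH'_nx)\le\kappa_j\ell'_n\,r_z(x).
\]
Hence $r_{z'}(u)\le r_z(x)$. The claim follows by symmetry. \hfill$\Box$

\smallskip
The constant sequence $x$ is attached. So if $\rho=0$, then $T^jx\to x$, and $Tx=x$. Suppose that $\rho>0$.

Let $F_x$ and $(\Sigma_n)$ be given by Lemma \ref{lem:chain}, and let $e_i^*$ be the coordinate functionals. Apply (S2) to the functions $e_i^*\circ T^j\circ F_x$, with $1\le i\le n$ and $0\le j\le n$, and with $\varepsilon=1/n$. We get an attached sequence $z_n:=F_x(b_n)$ such that $T^{j+1}z_n-T^jz_n$ is weakly null for every $j\ge0$. Passing to a subsequence, we may suppose that all the sequences $(T^jz_n)_n$, $j\ge0$, converge weakly to one point of $K$. After a translation, this point is $0$.

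For each $n$, choose $N_n\ge n$ such that $\|P_{(N_n,\infty)}T^iz_n\|\le1/n$ for $0\le i\le n$. We have $r_z(z_n)\le\ell_n\rho$. So we can choose first $j_n\ge n$, then $l_n\ge n$, such that $z'_n:=T^{j_n}z_{l_n}$ satisfies
\[
\|z_n-z'_n\|\le\ell_n\rho+1/n,\qquad\|P_{[1,N_n]}T^iz'_n\|\le1/n\quad(0\le i\le n).
\]
By Lemma \ref{lem:H}, the sequence $w_n:=(z_n+z'_n)/2$ is attached. Changing the signs of the coordinates beyond $N_n$, we get $\|w_n\|\le\lambda\rho/2+o(1)$.

Fix $i\ge1$ and set $v_n:=T^iw_n$. Then, up to $o(1)$,
\[
\|v_n-T^iz_n\|\le\frac{\kappa_i\rho}2,\qquad\|v_n-T^iz'_n\|\le\frac{\kappa_i\rho}2,\qquad\|v_n-T^i0\|\le\frac{\kappa_i\lambda\rho}2 .
\]
Since $(T^iz_n)_n$ is weakly null, there are integers $M_n\le N_n$ with $M_n\to\infty$ and $\|P_{[1,M_n]}T^iz_n\|\to0$. Set $P_n:=P_{(M_n,N_n]}$ and $Q_n:=P_{(N_n,\infty)}$. The vectors $(I-P_n)T^iz_n$, $(I-Q_n)T^iz'_n$ and $(P_n+Q_n)T^i0$ tend to $0$. As in \cite{lin}, we write
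\[
2v_n=(I-P_n)v_n+(I-Q_n)v_n+(P_n+Q_n)v_n .
\]
This yields $\limsup_n\|v_n\|\le c\kappa_i(2+\lambda)\rho/4$. Let $i\to\infty$. By Claim \ref{claim:rho},
\[
\rho=r_w(0)\le\frac{(1+\lambda)(2+\lambda)}8\,\rho<\rho,
\]
a contradiction.
\end{proof}

\begin{problems}
\begin{enumerate}[(a)]
\item Does the conclusion of Theorem \ref{thm:conc} hold in every reflexive space, or in every space with separable dual?
\item Does Tsirelson's space have property $(A)$ for every equivalent norm?
\end{enumerate}
\end{problems}

The proof of Theorem \ref{thm:main} uses the hypothesis on the space only through Theorem \ref{thm:conc}. So a positive answer to (a) would give property $(A)$ for these spaces. Our proof does not reach them, because Claim \ref{claim:descent} needs a number $\delta$ which does not depend on the point $x$.

\subsection{Bibliographical comments}
For nonexpansive maps, the spaces $C(K)$ with $K$ metrizable of finite height are covered by Elton, Lin, Odell and Szarek \cite{elos}. Barroso \cite{barroso} treats, among others, all renormings of $c_0$ and of $c_0(\ell_p)$ for $p>(3+\sqrt5)/2$. Bruck's method was adapted to asymptotically nonexpansive maps by Dom\'inguez Benavides and Lorenzo Ram\'irez \cite{dbl}, under a fixed point hypothesis on single maps; Proposition \ref{prop:family} is of the same kind. Minimal sets on which an asymptotic radius is constant go back, for these maps, to Kirk \cite{kirk} and Xu \cite{xu}. Repeated averaging with a fixed point $a$, as in Lemma \ref{lem:chain}, is a form of Halpern's iteration \cite{halpern}. Nested averages of resolvents play a comparable role in \cite{openai,barroso}. The telescoping of weak limits in Claim \ref{claim:descent} follows the concentration inequality of Kalton and Randrianarivony for Hamming graphs \cite{kr}. Fovelle \cite{fovelle} studied the stability of such inequalities under $\ell_p$-sums.

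\begin{thebibliography}{99}
\bibitem{alspach} Alspach, D.E., A fixed point free nonexpansive map, Proc. Amer. Math. Soc. 82 (1981), 423--424.
\bibitem{barroso} Barroso, C.S., Every Banach space isomorphic to $c_0$ has the weak fixed point property, arXiv:2612.09234, 2026.
\bibitem{bruck1} Bruck, R.E., Properties of fixed-point sets of nonexpansive mappings in Banach spaces, Trans. Amer. Math. Soc. 179 (1973), 251--262.
\bibitem{bruck2} Bruck, R.E., A common fixed point theorem for a commuting family of nonexpansive mappings, Pacific J. Math. 53 (1974), 59--71.
\bibitem{dbl} Dom\'inguez Benavides, T., Lorenzo Ram\'irez, P., Structure of the fixed point set and common fixed points of asymptotically nonexpansive mappings, Proc. Amer. Math. Soc. 129 (2001), 3549--3557.
\bibitem{elos} Elton, J., Lin, P.-K., Odell, E., Szarek, S., Remarks on the fixed point problem for nonexpansive maps, Contemp. Math. 18 (1983), 87--120.
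\bibitem{enflo} Enflo, P., Banach spaces which can be given an equivalent uniformly convex norm, Israel J. Math. 13 (1972), 281--288.
\bibitem{fovelle} Fovelle, A., Asymptotic smoothness, concentration properties in Banach spaces and applications, arXiv:2311.15900, 2023.
\bibitem{goebel-kirk} Goebel, K., Kirk, W.A., A fixed point theorem for asymptotically nonexpansive mappings, Proc. Amer. Math. Soc. 35 (1972), 171--174.
\bibitem{halpern} Halpern, B., Fixed points of nonexpanding maps, Bull. Amer. Math. Soc. 73 (1967), 957--961.
\bibitem{kr} Kalton, N.J., Randrianarivony, N.L., The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$, Math. Ann. 341 (2008), 223--237.
\bibitem{kim-xu} Kim, T.H., Xu, H.K., Remarks on asymptotically nonexpansive mappings, Nonlinear Anal. 41 (2000), 405--415.
\bibitem{kirk} Kirk, W.A., Fixed point theorems for non-Lipschitzian mappings of asymptotically nonexpansive type, Israel J. Math. 17 (1974), 339--346.
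\bibitem{lin} Lin, P.-K., Unconditional bases and fixed points of nonexpansive mappings, Pacific J. Math. 116 (1985), 69--76.
\bibitem{lin-tan-xu} Lin, P.-K., Tan, K.-K., Xu, H.K., Demiclosedness principle and asymptotic behavior for asymptotically nonexpansive mappings, Nonlinear Anal. 24 (1995), 929--946.
\bibitem{maurey} Maurey, B., Points fixes des contractions de certains faiblement compacts de $L^1$, S\'eminaire d'Analyse Fonctionnelle 1980--81, Expos\'e VIII, \'Ecole Polytechnique, Palaiseau, 1981.
\bibitem{openai} OpenAI, Fixed points of nonexpansive maps in reflexive Banach spaces, preprint, September 2026, github.com/openai/math.
\bibitem{szlenk} Szlenk, W., The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces, Studia Math. 30 (1968), 53--61.
\bibitem{wisnicki} Wi\'snicki, A., The super fixed point property for asymptotically nonexpansive mappings, Studia Math. 217 (2013); arXiv:1203.6635.
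\bibitem{xu} Xu, H.K., Existence and convergence for fixed points of mappings of asymptotically nonexpansive type, Nonlinear Anal. 16 (1991), 1139--1146.
\end{thebibliography}

\end{document}
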